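\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
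\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sigmaEss}{\sigma_{\mathrm{ess}}}

\title[Unbounded Jacobi matrices beyond bounded variation]
{Periodic perturbations of unbounded Jacobi matrices:\\ the edge regimes beyond bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jacobi matrix, essential spectrum, absolute continuity, Tur\'an determinants, Szeg\H{o} condition, $q$-variation}
\subjclass[2020]{47B36, 42C05}

\begin{document}

\begin{abstract}
We study Jacobi matrices with periodically modulated unbounded entries when $0$ is a soft or a hard edge of the spectrum of the underlying periodic matrix. We show that convergence of the relevant sequences, with no condition on their variation, determines the essential spectrum and allows one to recover the spectral measure from Tur\'an determinants. We then replace bounded variation by finite $q$-variation and find the sharp thresholds. The spectrum is purely absolutely continuous in the bands for $q=1$, and this fails for every $q>1$. A local Szeg\H{o} condition holds for $q \le 2$, whereas for every $q>2$ the absolutely continuous spectrum may be empty.
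\end{abstract}

\maketitle

\section{Introduction}

Let $a_n>0$ and $b_n \in \RR$ for $n \ge 0$. The \emph{Jacobi matrix} $A$ acts on its maximal domain in $\ell^2$ by $(Au)_n = a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}$, where the first term is absent for $n=0$. A \emph{generalised eigenvector} associated with $\lambda \in \CC$ is a non-zero solution of
\[
 \begin{pmatrix} u_n \\ u_{n+1}\end{pmatrix} = B_n(\lambda)\begin{pmatrix} u_{n-1} \\ u_n \end{pmatrix},
 \qquad
 B_n(\lambda)=\begin{pmatrix} 0&1\\ -\frac{a_{n-1}}{a_n} & \frac{\lambda-b_n}{a_n}\end{pmatrix}
 \qquad (n \ge 1).
\]
The one with $p_0=1$ and $p_1=(\lambda-b_0)/a_0$ is denoted by $p(\lambda)$. If $A$ is self-adjoint, the polynomials $p_n$ are orthonormal with respect to the spectral measure $\mu$ of the vector $\delta_0$, and $\sigmaEss(A)$ is the set of accumulation points of $\supp\mu$. We write $\mathrm{d}\mu=\mu'\ud x+\mathrm{d}\mu_{\mathrm s}$ for the Lebesgue decomposition.

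This article concerns periodically modulated entries, a class which goes back to Janas and Naboko \cite{JN}. Fix $N$-periodic sequences $\alpha_n>0$ and $\beta_n\in\RR$, and put
\[
 \hat B_n=\begin{pmatrix}0&1\\-\frac{\alpha_{n-1}}{\alpha_n}&-\frac{\beta_n}{\alpha_n}\end{pmatrix},\qquad
 \calF_i=\hat B_{i+N-1}\cdots\hat B_i,\qquad X_n=B_{n+N-1}\cdots B_n .
\]
We consider the critical case $\tr\calF_0=2\gamma$ with $\gamma\in\{-1,1\}$. In the terminology of \'Swiderski \cite{S}, it consists of the \emph{soft edge regime}, where $\calF_0=\gamma\Id$, and the \emph{hard edge regime}, where $\calF_0$ is not diagonalisable. We set $\nu=1$ in the former and $\nu=2$ in the latter. Let
\[
 s_n=\frac{\alpha_{n-1}}{\alpha_n}a_n-a_{n-1},\qquad z_n=\frac{\beta_n}{\alpha_n}a_n-b_n .
\]
Throughout the article we assume that
\begin{equation}\tag{H}\label{H}
 a_n\to\infty,\quad\text{and for every $i$ the sequences $(s_{kN+i})_k$ and $(z_{kN+i})_k$ converge.}
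\end{equation}
Then $a_n=O(n)$, so $A$ is self-adjoint by Carleman's criterion. By Proposition~\ref{prop:normal} below, the limits
\[
 h_i(x)=-\lim_{k\to\infty}a_{(k+1)N+i-1}^{2/\nu}\discr X_{kN+i}(x),\qquad \discr X=(\tr X)^2-4\det X,
\]
exist, and $\Lambda=\{x\in\RR: h_i(x)>0\}$ does not depend on $i$. For $\nu=1$ this set is the complement of a compact interval, possibly a point, and $h_i$ and $\Lambda$ are those of \cite{S}. For $\nu=2$ it is a half-line. For a real generalised eigenvector $u$ we define the normalised \emph{Tur\'an determinants}
\[
 S_n(u)=a_{n+N-1}^{1+1/\nu}\,|u_nu_{n+N-1}-u_{n-1}u_{n+N}|,
 \qquad\text{and we put}\qquad
 g_{kN+i}(x)=\frac{\sqrt{h_i(x)}}{2\pi S_{kN+i}(p(x))}.
\]

For $\nu=1$, \'Swiderski \cite[Theorems C and D]{S} assumed in addition that $(s_n)$, $(z_n)$ and $(1/a_n)$ have bounded variation on every residue class modulo $N$. He proved that
\begin{equation}\label{eq:twosided}
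 c_1(u_0^2+u_1^2)\le a_n(u_{n-1}^2+u_n^2)\le c_2(u_0^2+u_1^2)\qquad(n\ge1)
\end{equation}
locally uniformly on $\Lambda$, and that $g_n\to\mu'$ if moreover $a_{n+N}-a_n\to0$. \'Swiderski and Trojan generalised these theorems in \cite{ST1}, identified the essential spectrum in \cite{ST2}, and treated $\nu=2$ in \cite{ST3}. In \cite{ST4} (see also \cite{ST5}) they studied a class of hard edge matrices which need not satisfy \eqref{H}; we do not go outside \eqref{H}. The results of \cite{ST1,ST2,ST3,ST4} assume bounded variation, either of the coefficients or of the rescaled transfer matrices, up to summable perturbations.

Our first two theorems need no regularity at all.

\begin{maintheorem}\label{thm:A}
If \eqref{H} holds, then $\sigmaEss(A)=\overline\Lambda$.
\end{maintheorem}

This removes the variation hypothesis from the description of the essential spectrum in \cite[Theorem C]{ST2} and \cite[Theorem A]{ST3}.

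\begin{maintheorem}\label{thm:B}
If \eqref{H} holds, then $g_n\ud x\to\mathrm{d}\mu$ vaguely on $\Lambda$, and
\[
 \lim_{n\to\infty}\int_K|g_n-\mu'|\ud x=0
\]
for every compact $K\subset\Lambda$ with $\mu_{\mathrm s}(K)=0$. Consequently, $g_n\to\mu'$ in Lebesgue measure on every compact subset of $\Lambda$.
\end{maintheorem}

In particular, the condition $a_{n+N}-a_n\to0$ is superfluous, as was anticipated in \cite{S}. It was still imposed in \cite[Theorem B]{ST1} and \cite[Theorem B]{ST3}. For compactly supported measures, results of this type are due to M\'at\'e, Nevai and Totik \cite{MNT1} and, on the unit circle, to Khrushchev \cite{Kh}.

The spectral type does depend on regularity. We measure it by Wiener's $q$-variation
\[
 \calV_N^q(x)=\sup\sum_j|x_{m_{j+1}}-x_{m_j}|^q\qquad(q\ge1),
\]
where the supremum is over all increasing sequences $(m_j)$ lying in a single residue class modulo $N$. Finiteness of $\calV^1_N$ is bounded variation in the sense above, and the condition weakens as $q$ grows.

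\begin{maintheorem}\label{thm:C}
Assume \eqref{H} and $\calV^q_N(s)+\calV^q_N(z)<\infty$. Let $0\le i<N$.
\begin{enumerate}[(a)]
\item If $q=1$, then $S_{kN+i}(u)$ has a finite positive limit for every real generalised eigenvector $u$ associated with $x\in\Lambda$. The convergence is uniform for $u_0^2+u_1^2=1$ and $x$ in a compact subset of $\Lambda$. The measure $\mu$ is absolutely continuous on $\Lambda$, with the continuous positive density $\lim g_n$. For $\nu=1$ the bounds \eqref{eq:twosided} hold locally uniformly on $\Lambda$.
\item If $q<2$, then for almost every $x\in\Lambda$ the sequence $S_{kN+i}(u)$ has a finite positive limit for every such $u$, and $g_n(x)\to\mu'(x)$. For $\nu=1$ the bounds \eqref{eq:twosided} hold for these $x$, with constants depending on $x$.
\item If $q\le2$, then $\log\mu'\in L^1_{\mathrm{loc}}(\Lambda)$ and $\log g_n\to\log\mu'$ in $L^1_{\mathrm{loc}}(\Lambda)$. In particular, $\sigma_{\mathrm{ac}}(A)=\overline\Lambda$. Moreover, for almost every $x\in\Lambda$ and every such $u$ there is $S\in(0,\infty)$ with
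\begin{equation}\label{eq:cesaro}
 \sum_{k=1}^m\tau_k\,|S_{kN+i}(u)-S|=o\Big(\sum_{k=1}^m\tau_k\Big),\qquad \tau_k=a_{kN+i-1}^{-1/\nu}.
\end{equation}
For $u=p(x)$ one has $S=\sqrt{h_i(x)}/(2\pi\mu'(x))$.
\end{enumerate}
\end{maintheorem}

Nothing is assumed about the variation of $(1/a_n)$, so already part (a) strengthens \cite[Theorems C and D]{S}. We prove Theorem~\ref{thm:C} under a weaker hypothesis, which also admits weighted $\ell^q$ perturbations and slow oscillations of any order; see Theorem~\ref{thm:general}.

Part (c) is a counterpart of the theorem of Deift and Killip \cite{DK}, and of the theorems on square-summable variation for bounded Jacobi matrices due to Denisov \cite{D1}, Kaluzhny and Shamis \cite{KS}, and Luki\'c \cite{L}. We follow Denisov's idea of controlling a local entropy by estimates in the upper half-plane which are allowed to deteriorate near the real axis. Part (b) is modelled on the theorem of Christ and Kiselev \cite{CK}, and \eqref{eq:cesaro} on that of M\'at\'e, Nevai and Totik \cite{MNT2}; see also \cite{BN}.

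The last theorem shows that the exponents in (a) and (c) cannot be raised, whatever the sequences $\alpha$ and $\beta$.

\begin{maintheorem}\label{thm:D}
Let $(a,b)$ satisfy the hypotheses of Theorem~\ref{thm:C} with $q=1$, and let $x_0\in\Lambda$. There are sequences $\omega'$ and $\omega''$ tending to $0$, with finite $q$-variation for every $q>1$ and for every $q>2$ respectively, such that
\begin{enumerate}[(a)]
\item $x_0$ is an eigenvalue of the Jacobi matrix associated with $(a,b+\omega')$;
\item the Jacobi matrix associated with $(a,b+\omega'')$ has no absolutely continuous spectrum.
\end{enumerate}
\end{maintheorem}

One endpoint question is not settled here: we do not know whether, for $q=2$, the convergence in \eqref{eq:cesaro} can be improved to ordinary convergence. This is an analogue of the nonlinear Carleson problem, for which we refer to \cite{BN,D2} and the references therein.

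Section~\ref{sec:prelim} recalls some Weyl theory and brings both regimes to one normal form, which is approximately diagonalised in Section~\ref{sec:frames}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:ess}, \ref{sec:density} and \ref{sec:asym}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:D} and some special cases.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $y=\Im\lambda$ and $f^\sharp(\lambda)=\overline{f(\bar\lambda)}$. Coordinates of vectors in $\CC^2$ carry upper indices, $e_1,e_2$ is the standard basis, and $E=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Every invertible $2\times2$ matrix $Q$ satisfies $(\det Q)Q^{-1}=-EQ^tE$. The positive constants $c$ and $C$ may change from line to line.

\subsection{Weyl solutions and Herglotz functions}\label{sec:weyl}
The facts in this subsection are classical; see e.g.\ \cite{T}. For a generalised eigenvector $u$ put $W_n(u)=a_{n-1}\Im(u_{n-1}\overline{u_n})$. The recurrence gives
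\begin{equation}\label{eq:green}
 W_n(u)-W_{n+1}(u)=y|u_n|^2 .
\end{equation}
Let $\tilde p$ be the generalised eigenvector with $\tilde p_0=0$ and $\tilde p_1=1/a_0$. Then for $\theta\in\CC$
\begin{equation}\label{eq:green2}
 W_n(p)=-y\sum_{j<n}|p_j|^2,\qquad W_n(\theta p+\tilde p)=\Im\theta-y\sum_{j<n}|\theta p_j+\tilde p_j|^2 .
\end{equation}
For $y>0$ let $M(\lambda)=\int(x-\lambda)^{-1}\ud\mu(x)$ and $\psi=Mp+\tilde p=(A-\lambda)^{-1}\delta_0$. Up to a factor, $\psi$ is the only square summable generalised eigenvector. One has $W_n(\psi)>0$ and
\begin{equation}\label{eq:resolvent}
 a_{n-1}(p_{n-1}\psi_n-p_n\psi_{n-1})=1,\qquad
 p_m(\lambda)\psi_n(\lambda)=\int\frac{p_m(x)p_n(x)}{x-\lambda}\ud\mu(x)\quad(m\le n).
\end{equation}

A \emph{Herglotz function} is a holomorphic function on the upper half-plane $\CC_+$ with non-negative imaginary part. If a sequence of them converges on a non-empty open set, then it converges on $\CC_+$ to a Herglotz function, and the representing measures converge vaguely. If a Herglotz function $f$ extends continuously to an open interval, then its measure there is $\pi^{-1}\Im f\ud x$. Finally, for almost every $x$ the limit $M(x+\ui0)$ exists and has imaginary part $\pi\mu'(x)$.

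\subsection{A normal form of the transfer matrices}
Fix $0\le i<N$. For $k\ge1$ put
\[
 n_k=kN+i,\qquad \tau_k=a_{n_k-1}^{-1/\nu},\qquad t_k=\sum_{1\le j<k}\tau_j,\qquad
 v_k=(s_{n_k+j},z_{n_k+j})_{0\le j<N}\in\RR^{2N},
\]
and let $v_\infty=\lim v_k$. Since $a_n/\alpha_n-a_{n-1}/\alpha_{n-1}=s_n/\alpha_{n-1}$, there are linear forms $\Delta_0,\dots,\Delta_{N-1}$ such that, with $\Delta=\Delta_{N-1}$,
\begin{equation}\label{eq:tau}
 a_{n_k+j}=\frac{\alpha_{i+j}}{\alpha_{i-1}}\tau_k^{-\nu}+\Delta_j(v_k),\qquad
 \tau_{k+1}=\tau_k\big(1+\tau_k^\nu\Delta(v_k)\big)^{-1/\nu}.
\end{equation}
In particular $a_n=O(n)$ and $t_k\to\infty$.

For $\nu=1$ let $G_k=\Id$. For $\nu=2$ we use a variant of the shifted conjugation of \cite{ST3}. Choose $G\in\mathrm{SL}_2(\RR)$ with $\gamma G^{-1}\calF_iG=\left(\begin{smallmatrix}1&\varsigma\\0&1\end{smallmatrix}\right)$, $\varsigma=\pm1$, and let $G_k=G\diag(\tau_k^{-1/2},\tau_k^{1/2})$. To a generalised eigenvector $u$ we attach the vectors
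\[
 \vec u_k=\gamma^k\sqrt{a_{n_k-1}}\;G_k^{-1}\begin{pmatrix}u_{n_k-1}\\u_{n_k}\end{pmatrix}.
\]
As $G_k\in\mathrm{SL}_2(\RR)$, we have $W_{n_k}(u)=\Im\big(\vec u_k^{\,1}\overline{\vec u_k^{\,2}}\big)$. Also $\det(\vec p_k,\vec u_k)=1$ whenever $u=\theta p+\tilde p$.

\begin{proposition}\label{prop:normal}
One has $\vec u_{k+1}=Y_k(\lambda)\vec u_k$, where
\[
 Y_k(\lambda)=\Id+\tau_kR(\tau_k,v_k,\lambda),\qquad\det Y_k=1,\qquad R(0,v,\lambda)=EH(v,\lambda).
\]
Here $R$ is holomorphic near $\{0\}\times\CC^{2N+1}$ and real for real arguments, and $H$ is symmetric and affine in $(v,\lambda)$. Write $H(\lambda)=H(v_\infty,\lambda)$.
\begin{enumerate}[(a)]
\item The derivative $\Gamma_j$ of $H$ in the coordinate of $v$ which holds $z_{n_k+j}$ is positive semidefinite of rank at most one. Moreover, $H'(\lambda)=\sum_j\Gamma_j\ne0$.
\item $h_i=4\det H$. For $\nu=1$ this is a quadratic polynomial with real zeros and positive leading coefficient, and for $\nu=2$ it has degree one. The $h_i$ are positive multiples of each other.
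\item For real $u$ one has $S_{n_k}(u)=|\langle H(x)\vec u_k,\vec u_k\rangle|+o(1)|\vec u_k|^2$, locally uniformly in $x\in\RR$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $Y_k=G_{k+1}^{-1}\tilde Y_kG_k$, where $\tilde Y_k=\gamma(1+\tau_k^\nu\Delta(v_k))^{1/2}X_{n_k}$, and
\begin{equation}\label{eq:B}
 B_n=\hat B_n+\frac1{a_n}\begin{pmatrix}0&0\\s_n&\lambda+z_n\end{pmatrix}.
\end{equation}
By \eqref{eq:tau}, $\tilde Y_k$ is a fixed function of $(\tau_k^\nu v_k,\tau_k^\nu\lambda)$, holomorphic near the origin, whose determinant is identically $1$. Hence
\[
 \tilde Y_k=\gamma\calF_i\big(\Id+\tau_k^\nu E\tilde H(v_k,\lambda)+O(\tau_k^{2\nu})\big)
\]
with $\tilde H$ linear and symmetric. Let $Q_0=\Id$ and $Q_j=\hat B_{i+j-1}\cdots\hat B_i$. Then $\det Q_{j+1}=\alpha_{i-1}/\alpha_{i+j}$ and $Q_{j+1}^te_1=Q_j^te_2$. So the derivative of $E\tilde H$ with respect to $z_{n_k+j}$ is
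\[
 (\det Q_{j+1})Q_{j+1}^{-1}e_2e_2^tQ_j=EQ_j^te_2e_2^tQ_j ,
\]
and the derivative in $\lambda$ is the sum of these. Thus $\langle\partial_\lambda\tilde He,e\rangle=\sum_{j=0}^{N-1}\hat u_{i+j}^2$, where $\hat u$ solves the recurrence given by the matrices $\hat B_n$ with $(\hat u_{i-1},\hat u_i)^t=e\in\RR^2$. If $e\ne0$ and $\calF_ie=\gamma e$, then $\hat u_{n+N}=\gamma\hat u_n$, so the sum is positive.

For $\nu=1$ we therefore take $H=\tilde H$, and $H'$ is positive definite. For $\nu=2$ put $e=Ge_1$. Then
\[
 G_k^{-1}\tilde Y_kG_k=\Id+\tau_k\begin{pmatrix}0&\varsigma\\ \langle\tilde He,e\rangle&0\end{pmatrix}+O(\tau_k^2),
 \qquad G_{k+1}^{-1}G_k=\Id+O(\tau_k^2),
\]
and both matrices are holomorphic in $(\tau_k,v_k,\lambda)$. So we take $H=\diag(\langle\tilde He,e\rangle,-\varsigma)$. This proves the normal form and (a), and shows that $\det H$ has the form described in (b).

In both cases $G_k^{-1}\tilde Y_kG_k=\Id+\tau_k(EH(\lambda)+o(1))$. The discriminant is unchanged by conjugation and by adding multiples of $\Id$, so $h_i=4\det H$. Part (c) follows from
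\[
 S_{n_k}(u)=(1+o(1))\,\tau_k^{-1}\big|\det(G_k^{-1}\tilde Y_kG_k\vec u_k,\vec u_k)\big| .
\]
Finally, $X_{n+1}$ is conjugate to $B_n^{-1}B_{n+N}X_n$, which equals $X_n+o(1/a_n)$ by \eqref{eq:B}. For $\nu=1$ we also have $X_n=\gamma\Id+O(1/a_n)$. Hence in both cases $\discr X_{n+1}-\discr X_n=o(a_n^{-2/\nu})$, which gives $h_{i+1}=(\alpha_i/\alpha_{i-1})^{2/\nu}h_i$.
\end{proof}

\section{Approximate diagonalisation}\label{sec:frames}

Fix $x_0\in\Lambda$, so that $H(x_0)$ is definite. Near $x_0$ let $\kappa$ be the branch of $\sqrt{\det H}$ for which $\kappa(x_0)$ has the sign of $H_{11}(x_0)$, and let $\xi=(\ui\kappa-H_{12})/H_{11}$. Then $(\xi,1)^t$ and $(\xi^\sharp,1)^t$ are eigenvectors of $EH$ with eigenvalues $\ui\kappa$ and $-\ui\kappa$. At real points
\[
 \Im\xi>0,\qquad\kappa'=\tfrac12\kappa\tr(H^{-1}H')>0 .
\]

\begin{definition}
A \emph{frame} at $x_0$ is a sequence of functions $\xi_k$, defined for large $k$ and holomorphic in a fixed disc about $x_0$, such that $\xi_k\to\xi$ and $(\xi_{k+1}-\xi_k)/\tau_k\to0$ uniformly. The \emph{constant frame} is $\xi_k=\xi$.
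\end{definition}

Given a frame, put
\[
 d_k=\frac{\xi_k-\xi_k^\sharp}{2\ui},\qquad
 F_k=\frac1{\sqrt{d_k}}\begin{pmatrix}\xi_k&\xi_k^\sharp\\1&1\end{pmatrix},\qquad
 F_k^{-1}=\frac1{2\ui\sqrt{d_k}}\begin{pmatrix}1&-\xi_k^\sharp\\-1&\xi_k\end{pmatrix},
\]
and denote the limits of $d_k$ and $F_k$ by $d$ and $F$. Since $\det F_k=2\ui$ and $Y_k^\sharp=Y_k$, we get
\begin{equation}\label{eq:Z}
 Z_k:=F_{k+1}^{-1}Y_kF_k=\begin{pmatrix}\sigma_k&\rho_k^\sharp\\\rho_k&\sigma_k^\sharp\end{pmatrix}
 =\Id+\tau_k\big(\diag(\ui\kappa,-\ui\kappa)+o(1)\big),\qquad\det Z_k=1 .
\end{equation}
By Cauchy's estimates this expansion may be differentiated in $\lambda$. In particular,
\begin{equation}\label{eq:dy}
 \partial_y\log|\sigma_k|=-\tau_k(\Re\kappa'+o(1)),\qquad\partial_y\log|\sigma_k^\sharp|=\tau_k(\Re\kappa'+o(1)).
\end{equation}
Let $U$ be the closed disc of a small radius $\delta\le1$ about $x_0$. Put $J=(x_0-\delta,x_0+\delta)$ and $U_+=U\cap\{y\ge0\}$. For a sufficiently large $k_*$ and all $k\ge k_*$, the functions above are holomorphic near $U$, and $\tau_k\le1$, $\Im\xi_k\ge c$ and $|\sigma_k-1|\le\frac12$ on $U$. Since $|\sigma_k|=|\sigma_k^\sharp|$ on $J$, by \eqref{eq:dy} we may also assume that
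\begin{equation}\label{eq:contr}
 |\sigma_k/\sigma_k^\sharp|\le e^{-cy\tau_k}\quad\text{on }U_+ .
\end{equation}
From now on $k\ge k_*$. Let $\epsilon_k=\max_U|\rho_k|$, so that $\epsilon_k=o(\tau_k)$.

The \emph{coordinates} of $u$ are $\phi_k(u)=F_k^{-1}\vec u_k$. They satisfy $\phi_{k+1}=Z_k\phi_k$. Those of $p$ have the form $(P_k^\sharp,P_k)^t$. For $x\in J$ the matrices $Z_k(x)$ lie in $\mathrm{SU}(1,1)$, and
\begin{equation}\label{eq:form}
 W_{n_k}(u)=[\phi_k],\qquad\text{where}\quad[\phi]=|\phi^1|^2-|\phi^2|^2 .
\end{equation}
If moreover $u$ is real, then $\phi_k^1=\overline{\phi_k^2}$ and
$\langle H\vec u_k,\vec u_k\rangle=H_{11}|\vec u_k^{\,1}-\xi\vec u_k^{\,2}|^2=(4\kappa+o(1))|\phi_k^2|^2$.
Hence Proposition~\ref{prop:normal} gives, uniformly on $J$,
\begin{equation}\label{eq:S}
 S_{n_k}(u)=\big(2\sqrt{h_i}+o(1)\big)|\phi_k^2(u)|^2,\qquad
 g_{n_k}=(1+o(1))\,\tilde g_k,\quad\text{where}\quad\tilde g_k=\frac1{4\pi|P_k|^2}.
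\end{equation}

\begin{lemma}\label{lem:ratio}
Let $\lambda\in U_+$.
\begin{enumerate}[(a)]
\item If $W_{n_m}(u)\ge0$, then for $k\le m$ we have $\phi_k^1\ne0$, and $f_k=\phi_k^2/\phi_k^1$ satisfies $|f_k|\le C$ and
\[
 |f_k|\le e^{-cy(t_m-t_k)}|f_m|+C\sum_{j=k}^{m-1}\epsilon_je^{-cy(t_j-t_k)} .
\]
The constants do not depend on $\lambda$, $u$, $k$ or $m$. If $y>0$ and $u=\psi$, then $f_k\to0$.
\item $P_k\ne0$. The functions $\zeta_k=P_k^\sharp/P_k$ are uniformly bounded on $U_+$ and tend to $0$ for $y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:green}, $W_{n_k}(u)\ge0$. So $\theta=\vec u_k^{\,1}/\vec u_k^{\,2}$ lies in the closed upper half-plane or is infinite. Since $f_k=-(\theta-\xi_k)/(\theta-\xi_k^\sharp)$ and $\Im\xi_k^\sharp\le-c$, we get $\phi_k^1\neq0$ and $|f_k|\le C$. Next, \eqref{eq:Z} gives
\[
 \sigma_k^\sharp f_k=\sigma_kf_{k+1}+\rho_k^\sharp f_kf_{k+1}-\rho_k .
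\]
By \eqref{eq:contr}, $|f_k|\le e^{-cy\tau_k}|f_{k+1}|+C\epsilon_k$, and we iterate. For $u=\psi$ we let $m\to\infty$ and obtain $|f_k|\le Cy^{-1}\sup_{j\ge k}\epsilon_j/\tau_j\to0$.

(b) Now $W_{n_k}(p)\le0$, so the same argument gives $P_k\ne0$ and $|\zeta_k|\le C$. From $\sigma_k^\sharp\zeta_{k+1}=\sigma_k\zeta_k+\rho_k^\sharp-\rho_k\zeta_k\zeta_{k+1}$ we get $|\zeta_{k+1}|\le e^{-cy\tau_k}|\zeta_k|+o(\tau_k)$. As $t_k\to\infty$, this implies $\zeta_k\to0$ for $y>0$.
\end{proof}

Define $M_m=-\phi_m^2(\tilde p)/P_m$ and $\psi^{(m)}=M_mp+\tilde p$, so that $\phi_m^2(\psi^{(m)})=0$. Both are holomorphic near $U_+$.

\begin{lemma}\label{lem:trunc}
We have $W_{n_m}(\psi^{(m)})>0$ on $U_+$. Moreover, $M_m\to M$ for $y>0$, and $\Im M_m=\pi\tilde g_m$ on $J$.
\end{lemma}

\begin{proof}
Let $u=\psi^{(m)}$. The vector $\vec u_m$ is a non-zero multiple of $(\xi_m,1)^t$, which gives the first claim. By \eqref{eq:green2},
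\begin{equation}\label{eq:disc}
 \Im M_m\ge y\sum_{j<n_m}|M_mp_j+\tilde p_j|^2\ge y|M_m|^2 .
\end{equation}
So for $y>0$ the sequence $(M_m)$ is bounded, and each of its limit points $\theta$ satisfies $\theta p+\tilde p\in\ell^2$. Hence $\theta=M$. Finally, $1=\det(\vec p_m,\vec u_m)=-2\ui P_m\phi_m^1(u)$. On $J$, \eqref{eq:green2} and \eqref{eq:form} therefore give $\Im M_m=|\phi_m^1(u)|^2=\pi\tilde g_m$.
\end{proof}

\section{The essential spectrum}\label{sec:ess}

By \eqref{eq:S}, on any compact subset of $\Lambda$ the function $g_n$ is continuous and positive for large $n$.

\begin{proposition}\label{prop:weak}
The measures $g_n^{-1}\ud\mu$ converge vaguely on $\Lambda$ to Lebesgue measure.
\end{proposition}

\begin{proof}
By \eqref{eq:S} it is enough to consider $\tilde g_k^{-1}\ud\mu$ on $J$, for the constant frame. Let $f_k$ correspond to $\psi$. Since $\det(\vec p_k,\vec\psi_k)=1$, Lemma~\ref{lem:ratio} shows that in the interior of $U_+$
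\[
 \vec p_k\vec\psi_k^{\,t}=\frac{\ui}{2(1-\zeta_kf_k)}F\begin{pmatrix}\zeta_k\\1\end{pmatrix}\begin{pmatrix}1&f_k\end{pmatrix}F^t
 \longrightarrow\frac{\ui}{2d}\begin{pmatrix}\xi^\sharp\\1\end{pmatrix}\begin{pmatrix}\xi&1\end{pmatrix}.
\]
Let $e\in\RR^2$. By \eqref{eq:resolvent}, $(e^t\vec p_k)(e^t\vec\psi_k)$ differs by a real constant from the Cauchy transform of $(e^t\vec p_k)^2\ud\mu$. By Section~\ref{sec:weyl}, these measures tend vaguely on $J$ to $|e^1\xi+e^2|^2(2\pi d)^{-1}\ud x$. Thus $(\vec p_k^{\,1})^2\ud\mu$, $\vec p_k^{\,1}\vec p_k^{\,2}\ud\mu$ and $(\vec p_k^{\,2})^2\ud\mu$ tend to $(2\pi d)^{-1}\ud x$ multiplied by $|\xi|^2$, $\Re\xi$ and $1$, respectively. On $J$ we have $d=\Im\xi$ and $\tilde g_k^{-1}=\pi d^{-1}|\vec p_k^{\,1}-\xi\vec p_k^{\,2}|^2$. Therefore
\[
 \tilde g_k^{-1}\ud\mu\longrightarrow\frac{2|\xi|^2-2(\Re\xi)^2}{2d^2}\ud x=\mathrm{d}x. \qedhere
\]
\end{proof}

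\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:weak} gives $\Lambda\subset\supp\mu$, so $\overline\Lambda\subset\sigmaEss(A)$.

Let $x_0\notin\overline\Lambda$. By Proposition~\ref{prop:normal}(b), $\det H(x_0)<0$. So on a disc about $x_0$ we have $EH=V\diag(-\varkappa,\varkappa)V^{-1}$, where $V$ and $\varkappa$ are holomorphic and real at real points, and $\Re\varkappa$ is bounded below by a positive constant. The vectors $\phi_k=V^{-1}\vec u_k$ satisfy
\[
 \phi_k=\big(\Id+\tau_k(\diag(\varkappa,-\varkappa)+o(1))\big)\phi_{k+1}.
\]
Hence there is $k_1$ such that for $k\ge k_1$
\[
 |\phi_{k+1}^2|\le|\phi_{k+1}^1|\quad\Longrightarrow\quad
 |\phi_k^2|\le|\phi_{k+1}^1|\ \text{ and }\ |\phi_k^1|\ge(1+c\tau_k)|\phi_{k+1}^1| .
\]
For $m>k_1$ take the solution with $\phi_m^2=0$, normalised by $\phi_{k_1}^1=1$. It is holomorphic in $\lambda$ and real for real $\lambda$, and $|\phi_k|\le\sqrt2\prod_{j=k_1}^{k-1}(1+c\tau_j)^{-1}$ for $k_1\le k\le m$. By Montel's theorem, a subsequence converges as $m\to\infty$ to a generalised eigenvector $u(\lambda)$ which is holomorphic on the disc, real for real $\lambda$, and satisfies $\vec u_k\to0$.

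Then $W_{n_k}(u)\to0$, and \eqref{eq:green} shows that $u\in\ell^2$ for $y>0$. So $u$ is a multiple of $\psi$, and
\[
 M=\frac{u_0}{(b_0-\lambda)u_0+a_0u_1}.
\]
Thus $M$ extends to a meromorphic function on the disc which is real on the real axis. Hence $x_0$ is not an accumulation point of $\supp\mu$.
\end{proof}

\section{A formula for density}\label{sec:density}

The first half of the proof is a version of Carmona's formula \cite{C}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take the constant frame at $x_0\in\Lambda$. The Herglotz functions $\vec\psi_k^{\,1}/\vec\psi_k^{\,2}$ tend to $\xi$ in the interior of $U_+$, by Lemma~\ref{lem:ratio}. Hence $\xi$ extends to a holomorphic map of $\CC_+$ into itself. The formula
\[
 M_m=-\frac{\vec{\tilde p}_m^{\;1}-\xi\,\vec{\tilde p}_m^{\;2}}{\vec p_m^{\,1}-\xi\,\vec p_m^{\,2}}
\]
then makes sense on all of $\CC_+$, because $W_{n_m}(p)<0$, and \eqref{eq:disc} remains valid there. So $M_m$ is a Herglotz function. By Lemma~\ref{lem:trunc}, $\tilde g_m\ud x\to\mathrm{d}\mu$ vaguely on $J$. Since $x_0$ and $i$ are arbitrary, \eqref{eq:S} gives $g_n\ud x\to\mathrm{d}\mu$ vaguely on $\Lambda$.

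Let $\chi\in C_c(\Lambda)$ with $0\le\chi\le1$, and let $\varphi\in C_c(\RR)$ be real. By the above and Proposition~\ref{prop:weak},
\begin{align*}
 \int\chi\frac{(g_n-\varphi\sqrt{\mu'})^2}{g_n}\ud x
 &\le\int\chi g_n\ud x-2\int\chi\varphi\sqrt{\mu'}\ud x+\int\frac{\chi\varphi^2}{g_n}\ud\mu\\
 &\longrightarrow\int\chi\ud\mu_{\mathrm s}+\int\chi(\sqrt{\mu'}-\varphi)^2\ud x .
\end{align*}
Apply the Cauchy--Schwarz inequality, using $\lim\int\chi g_n\ud x\le1$, and then let $\varphi\to\sqrt{\mu'}$ in $L^2(\RR)$. This yields
\[
 \limsup_{n\to\infty}\int\chi|g_n-\mu'|\ud x\le\Big(\int\chi\ud\mu_{\mathrm s}\Big)^{1/2}.
\]
Letting $\chi$ decrease to the indicator function of $K$ proves the second assertion. The last one follows because every compact set contains compact $\mu_{\mathrm s}$-null subsets of almost full Lebesgue measure.
\end{proof}

\section{Asymptotics of generalised eigenvectors}\label{sec:asym}

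\subsection{Definitions}
Write $\partial w_k=(w_{k+1}-w_k)/\tau_k$. Let $\ell^q_\tau$ be the space of sequences $w$ such that $w_k\to0$ and $\sum_k\tau_k|w_k|^q<\infty$. The following condition is an $\ell^q$ version of the classes of Stolz \cite{St}, in a weighted form similar to that of Moszy\'nski \cite{Mo}.

\begin{definition}
Condition $(\mathrm S_q)$ holds if, for every $i$, there are $r\ge1$ and sequences $w^{(0)},\dots,w^{(r-1)}$ in $\RR^{1+2N}$ such that, with $w^{(r)}=0$,
\[
 (\tau,v)-w^{(0)}\in\ell^q_\tau,\qquad
 \partial w^{(j-1)}-w^{(j)}\in\ell^q_\tau,\qquad w^{(j)}\in\ell_\tau^{qr/j}\qquad(1\le j\le r).
\]
\end{definition}

Theorem~\ref{thm:C} follows from Proposition~\ref{prop:var} below and the next result.

\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:C} hold under \eqref{H} and $(\mathrm S_q)$.
\end{theorem}

Let $k(l)$ be the least $k$ with $t_k\ge l$. We call $[k(l),k(l+1))$ the $l$th \emph{block}. Note that $t_{k(l+1)}-t_{k(l)}\to1$. Given a frame, let $\eta_l$ be the sum of $\epsilon_k$ over those $k\ge k_*$ which lie in the $l$th block. The frame is \emph{$q$-summable} if $\sum_l\eta_l^q<\infty$.

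\subsection{Construction of summable frames}

\begin{proposition}\label{prop:var}
If $\calV_N^q(s)+\calV_N^q(z)<\infty$, then $(\mathrm S_q)$ holds with $r=2$.
\end{proposition}

\begin{proof}
Let $\tilde v$ agree with $v$ at the points $k(l)$ and be affine in $t_k$ between them. On the $l$th block, $\varepsilon_k=|v_k-\tilde v_k|+|\partial\tilde v_k|$ is at most a constant times the oscillation of $v$ on $[k(l),k(l+1)]$. Hence $\varepsilon\in\ell^q_\tau$. Put
\[
 \theta_k=\Delta(\tilde v_k),\qquad\vartheta_k=\tau_k^{2\nu-1}\theta_k^2,\qquad
 w^{(0)}_k=(\tau_k,\tilde v_k),\qquad w^{(1)}_k=(-\tau_k^\nu\theta_k/\nu,\,0).
\]
By \eqref{eq:tau},
\[
 |\partial w^{(0)}_k-w^{(1)}_k|+|\partial w^{(1)}_k|+|w^{(1)}_k|^2\le C(\varepsilon_k+\vartheta_k).
\]
So it remains to show that $\vartheta\in\ell^q_\tau$.

Let $\varkappa=(2\nu-1)(q-1)+\nu$ and $\varphi_k=\theta_k|\theta_k|^{2q-2}$. By \eqref{eq:tau},
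\[
 \tau_k^\varkappa-\tau_{k+1}^\varkappa=(\varkappa/\nu+o(1))\,\tau_k^{\varkappa+\nu}\Delta(v_k).
\]
Moreover $\tau_k^{\varkappa+\nu}|\theta_k|^{2q}=\tau_k\vartheta_k^q$, $\Delta(v_k)=\theta_k+O(\varepsilon_k)$ and $\theta_{k+1}=\theta_k+O(\tau_k\varepsilon_k)$. Therefore, for large $k$,
\begin{align*}
 (\tau_k^\varkappa-\tau_{k+1}^\varkappa)\varphi_k&\ge c\tau_k\vartheta_k^q-C\tau_k\vartheta_k^{q-1}\varepsilon_k,\\
 \tau_{k+1}^\varkappa|\varphi_{k+1}-\varphi_k|&\le C\tau_k(\vartheta_k^{q-1}\varepsilon_k+\varepsilon_k^q).
\end{align*}
The sequence $(\tau_k^\varkappa\varphi_k)$ is bounded. So summation by parts and H\"older's inequality give
\[
 \sum_{k<m}\tau_k\vartheta_k^q\le C+C\sum_{k<m}\tau_k\vartheta_k^{q-1}\varepsilon_k
 \le C+C\Big(\sum_{k<m}\tau_k\vartheta_k^q\Big)^{1-1/q},
\]
and the left-hand side is bounded in $m$.
\end{proof}

\begin{proposition}\label{prop:frame}
Under $(\mathrm S_q)$ there is a $q$-summable frame at every $x_0\in\Lambda$.
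\end{proposition}

\begin{proof}
We first treat $\bw=(w^{(0)},\dots,w^{(r-1)})$ and $\lambda$ as independent variables, and denote by $\tau$ the first coordinate of $w^{(0)}$. We work in the ring of germs of holomorphic functions at $\bw=((0,v_\infty),0,\dots,0)$, $\lambda=x_0$. Give the coordinates of $w^{(j)}$ the weight $j$, and let $\calI_m$ be the ideal generated by the monomials of weight at least $m$. With $\bw^+=(w^{(1)},\dots,w^{(r-1)},0)$ define
\[
 \calD f(\bw,\lambda)=\frac{f(\bw+\tau\bw^+,\lambda)-f(\bw,\lambda)}{\tau}.
\]
Then $\calD f\in\calI_1$ for all $f$, a coordinate of weight $j$ is mapped into $\calI_{j+1}$, and $\calD(fg)=f\calD g+g\calD f+\tau\calD f\,\calD g$. Hence $\calD\calI_m\subset\calI_{m+1}$.

Write the M\"obius map of the matrix $\Id+\tau R(w^{(0)},\lambda)$ as $\theta\mapsto\theta+\tau\calR(w^{(0)},\lambda,\theta)$. Then $\calR$ is holomorphic, and
\[
 \calR\big((0,v_\infty),\lambda,\theta\big)=-(H_{11}\theta^2+2H_{12}\theta+H_{22})
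\]
has a simple zero at $\theta=\xi(\lambda)$. By the implicit function theorem, for small $\vartheta$ the equation $\calR(w^{(0)},\lambda,\theta)=\vartheta$ has a holomorphic solution $\theta=\Psi(w^{(0)},\lambda,\vartheta)$ near $\xi(x_0)$. Put
\[
 \Xi_{-1}=0,\qquad\Xi_{m+1}=\Psi(w^{(0)},\lambda,\calD\Xi_m).
\]
The difference $\Xi_{m+1}-\Xi_m$ is a multiple of $\calD(\Xi_m-\Xi_{m-1})$. So by induction $\Xi_m-\Xi_{m-1}\in\calI_m$ for $m\ge0$, and $\Xi=\Xi_{r-1}$ satisfies
\begin{equation}\label{eq:riccati}
 \calD\Xi-\calR(w^{(0)},\lambda,\Xi)=\calD(\Xi_{r-1}-\Xi_{r-2})\in\calI_r .
\end{equation}

Now substitute the sequences from $(\mathrm S_q)$, and let $\xi_k=\Xi(\bw_k,\cdot)$. Then $\xi_k\to\xi$ and
\[
 \partial\xi_k=\int_0^1\nabla_\bw\Xi(\bw_k+t\tau_k\partial\bw_k,\cdot)\,\partial\bw_k\ud t\longrightarrow0,
\]
so $(\xi_k)$ is a frame. In this integral replace $\partial\bw_k$ by $\bw_k^+$, and $\tau_k$ by the first coordinate of $w_k^{(0)}$. The result is $\calD\Xi(\bw_k,\cdot)$, and the error lies in $\ell^q_\tau$, uniformly in $\lambda$. An element of $\calI_r$ evaluated at $\bw_k$ is $O(\max_{j\ge1}|w_k^{(j)}|^{r/j})$, which also lies in $\ell^q_\tau$. Hence \eqref{eq:riccati} shows that
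\[
 \Big(\max_U|\partial\xi_k-\calR((\tau_k,v_k),\cdot,\xi_k)|\Big)_k\in\ell^q_\tau .
\]
The expression under the modulus, multiplied by $\tau_k$, is the difference between $\xi_{k+1}$ and the image of $\xi_k$ under $Y_k$. The entry $\rho_k=e_2^tF_{k+1}^{-1}Y_kF_ke_1$ is a bounded multiple of that difference. Thus $(\epsilon_k/\tau_k)\in\ell^q_\tau$, and H\"older's inequality on each block gives $\sum_l\eta_l^q<\infty$.
\end{proof}

\subsection{The entropy estimate}
Fix any frame at $x_0$. For $k\le m$ put
\[
 T_{k,m}=Z_{m-1}\cdots Z_k,\qquad D_{k,m}(x)=\log\|T_{k,m}(x)\|\quad(x\in J).
\]
Since $\|T^{-1}\|=\|T\|\ge1$ on $\mathrm{SU}(1,1)$, the numbers $D_{k,m}(x)$ define a pseudometric on the indices. Moreover, $\log\|Z_j\|=\operatorname{arsinh}|\rho_j|$ on $J$. So for every generalised eigenvector associated with $x\in J$,
\begin{equation}\label{eq:D}
 \big|\log|\phi_m|-\log|\phi_k|\big|\le D_{k,m}\le\sum_{j=k}^{m-1}\epsilon_j .
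\end{equation}
Let $\calE_{k,m}$ be the sum of $\eta_l^2$ over the blocks which meet $[k,m)$, and let $\chi(\lambda)=\delta^2-(\lambda-x_0)^2$.

\begin{proposition}\label{prop:entropy}
If $k_*$ is large enough, then for $k\le n\le m$ and $\lambda\in U_+$
\begin{equation}\label{eq:L}
 \phi_k^1(\psi^{(m)})=e^{L}\,\phi_n^1(\psi^{(m)})\prod_{j=k}^{n-1}\sigma_j^\sharp,\qquad y|L|\le C\calE_{k,m},
\end{equation}
where $L=L_{k,n,m}$ is holomorphic near $U_+$. Consequently,
\begin{equation}\label{eq:entropy}
 \int_J\chi\log\cosh D_{k,m}\ud x\le C\calE_{k,m}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi_j$ and $f_j$ correspond to $\psi^{(m)}$. By Lemma~\ref{lem:trunc} we may apply Lemma~\ref{lem:ratio}(a), and here $f_m=0$. From $\phi_j=Z_j^{-1}\phi_{j+1}$ we get $\phi_j^1=(\sigma_j^\sharp-\rho_j^\sharp f_{j+1})\phi_{j+1}^1$. So the identity in \eqref{eq:L} holds with
\[
 L=\sum_{j=k}^{n-1}\log\big(1-\rho_j^\sharp f_{j+1}/\sigma_j^\sharp\big),
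\]
where $k_*$ is taken so large that $|\rho_j^\sharp f_{j+1}/\sigma_j^\sharp|\le\frac12$. For $y>0$, Lemma~\ref{lem:ratio}(a) gives
\[
 |L|\le C\sum_{k\le j<j'<m}\epsilon_j\epsilon_{j'}e^{-cy(t_{j'}-t_j)}
 \le C\sum_{l\le l'}\eta_l\eta_{l'}e^{-cy(l'-l)}\le\frac Cy\,\calE_{k,m},
\]
where $l$ and $l'$ run over the blocks meeting $[k,m)$.

Now let $n=m$ and $x\in J$. The quotient $\phi_k^1/\phi_m^1$ is a diagonal entry of $T_{k,m}^{-1}\in\mathrm{SU}(1,1)$, so its modulus is $\cosh D_{k,m}$. Also $\log|\sigma_j|=\frac12\log(1+|\rho_j|^2)\le\epsilon_j^2$. Hence
\[
 \log\cosh D_{k,m}\le\calE_{k,m}+\Re L .
\]
By Cauchy's theorem, $\int_J\chi L\ud x$ equals an integral of $\chi L$ over the upper semicircle. There $|\chi|=2\delta y$, so $|\chi L|\le C\calE_{k,m}$. This proves \eqref{eq:entropy}.
\end{proof}

\subsection{The proof of the convergence}
All the assertions of Theorem~\ref{thm:general} are local. So we fix $i$, a point $x_0\in\Lambda$ and a $q$-summable frame at $x_0$, and we work on $J$.

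\begin{proof}[Proof of Theorem~\ref{thm:general}, part (a)]
Here $\sum_k\epsilon_k<\infty$. By \eqref{eq:D}, the sequence $\log|\phi_k(u)|$ is uniformly Cauchy. So \eqref{eq:S} gives the convergence of $S_{n_k}(u)$, and $g_{n_k}$ tends uniformly on $J$ to a continuous positive function. By Theorem~\ref{thm:B}, $\mu$ is absolutely continuous on $J$ with this density. For $\nu=1$ the quantities $|\phi_k|^2$ and $a_{n_k}(u_{n_k-1}^2+u_{n_k}^2)$ are comparable. So \eqref{eq:twosided} follows from the boundedness of $D_{k_*,k}$ for every $i$.
\end{proof}

\begin{proof}[Proof of part (b)]
We use a bisection argument known from maximal inequalities for partial sums; cf.\ \cite{Mor}. Let $\|\cdot\|$ be the norm of $L^2(J,\chi\ud x)$. For large $l\le l'$ put
\[
 \varrho(l,l')=\min(1,D_{k(l),k(l')}),\qquad\varrho^*(l,l')=\max_{l\le j\le l'}\varrho(l,j),\qquad
 \Sigma(l,l')=\sum_{l\le j<l'}\eta_j^q .
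\]
Since $\min(1,t)^2\le3\log\cosh t$ for $t\ge0$, \eqref{eq:entropy} gives $\|\varrho(l,l')\|\le C_0\Sigma(l,l')^{1/q}$. We claim that
\[
 \|\varrho^*(l,l')\|\le C_1\Sigma(l,l')^{1/q},\qquad C_1=\frac{C_0}{1-2^{1/2-1/q}} .
\]
This is trivial for $l'=l$, and we use induction on $l'-l$. Choose $j\in[l,l')$ such that both $\Sigma(l,j)$ and $\Sigma(j+1,l')$ are at most $\frac12\Sigma(l,l')$. Then
\[
 \varrho^*(l,l')\le\varrho(l,j+1)+\max\big(\varrho^*(l,j),\varrho^*(j+1,l')\big).
\]
The norm of the right-hand side is at most $(C_0+2^{1/2-1/q}C_1)\Sigma(l,l')^{1/q}$, which proves the claim.

It follows that the decreasing sequence $\sup_{l''\ge l'\ge l}\varrho(l',l'')$ tends to $0$ in norm, hence almost everywhere. Within the $l$th block $D_{k,m}\le\eta_l\to0$. So for almost every $x\in J$ we have $D_{k,m}(x)\to0$ as $k,m\to\infty$. We conclude from \eqref{eq:D}, \eqref{eq:S} and Theorem~\ref{thm:B}, as in part (a).
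\end{proof}

\begin{proof}[Proof of part (c)]
Here $\sum_l\eta_l^2<\infty$. We have $t\le C(\log\cosh t+\sqrt{\log\cosh t})$ for $t\ge0$. So \eqref{eq:entropy} shows that $\int_J\chi D_{k,m}\ud x\to0$ as $k,m\to\infty$. By \eqref{eq:D}, $\log\tilde g_k$ converges in $L^1(J,\chi\ud x)$, and by Theorem~\ref{thm:B} the limit is $\log\mu'$. Together with \eqref{eq:S} and Theorem~\ref{thm:A}, this proves the assertions preceding \eqref{eq:cesaro}. After decreasing $\delta$ we may assume that $\log\tilde g_k\to\log\mu'$ in $L^1(J)$.

We prove \eqref{eq:cesaro} in four steps. From now on $\phi_k(\lambda)$ denotes the coordinates of $\psi(\lambda)$.

\emph{Step 1: a lower bound for $\phi_k^1$.} Fix $k_1\ge k_*$. For $k_1\le k\le m$ the function
\[
 \log\Big|\phi_k^1(\psi^{(m)})\prod_{j=k_1}^{k-1}\sigma_j^\sharp\Big|^2
\]
is harmonic near $U_+$. On $J$ it is at least $\log(\pi\tilde g_m)$, by \eqref{eq:green2}, \eqref{eq:form}, Lemma~\ref{lem:trunc} and $|\sigma_j|\ge1$. On the semicircle it is at least $-C/y$, with $C$ independent of $k$ and $m$. This follows from \eqref{eq:L}, because
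\[
 1=\big|\det(\vec p_{k_1},\vec\psi^{(m)}_{k_1})\big|\le C|\phi_{k_1}^1(\psi^{(m)})|.
\]
By reflection, the harmonic measure of $U_+$ at a fixed interior point has density $O(y)$ on the semicircle, and it has a bounded density on $J$. So the boundary function equal to $\log(\pi\mu')$ on $J$ and to $-C/y$ on the semicircle is integrable. Let $\Omega_{k_1}$ be its harmonic extension. Letting $m\to\infty$, we obtain in the interior of $U_+$
\begin{equation}\label{eq:lower}
 |\phi_k^1(\lambda)|^2\ge e^{\Omega_{k_1}(\lambda)}\prod_{j=k_1}^{k-1}|\sigma_j^\sharp(\lambda)|^{-2}\qquad(k\ge k_1).
\end{equation}
By Fatou's theorem, almost every $x\in J$ has the following properties: $M(x+\ui0)$ exists, its imaginary part $\varpi=\pi\mu'(x)$ is positive, and $\Omega_{k_1}(x+\ui y)\to\log\varpi$ as $y\to0$ for every $k_1$. Fix such an $x$, and define $\psi(x)$ by means of $M(x+\ui0)$. Then $[\phi_k(x)]=\varpi$ for all $k$. Below $\lambda=x+\ui y$, and constants may depend on $x$.

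\emph{Step 2: the second coordinate is small on average.} We show that
\begin{equation}\label{eq:small}
 \lim_{y\to0}y\sum_k\tau_k|\phi_k^2(\lambda)|^2=0 .
\end{equation}
Let $0<\varepsilon<\kappa'(x)$, and take $k_1$ large and $y$ small. By \eqref{eq:dy} and $\log|\sigma_j(x)|\le\epsilon_j^2$,
\[
 \sum_{j=k_1}^{k-1}\log|\sigma_j^\sharp(\lambda)|\le\varepsilon+y(\kappa'(x)+\varepsilon)t_k .
\]
So \eqref{eq:lower} gives
\[
 \liminf_{y\to0}y\sum_{k\ge k_1}\tau_k|\phi_k^1(\lambda)|^2\ge\frac{\varpi e^{-2\varepsilon}}{2(\kappa'(x)+\varepsilon)} .
\]
On the other hand, for a fixed vector $\phi$ the quantity $[Z_k(\lambda)\phi]$ equals $[\phi]$ at $y=0$. By \eqref{eq:Z}, its derivative in $y$ is $-2\tau_k(\Re\kappa'+o(1))|\phi|^2$. Thus for $k\ge k_1$
\[
 [\phi_k(\lambda)]-[\phi_{k+1}(\lambda)]\ge2y(\kappa'(x)-\varepsilon)\tau_k|\phi_k(\lambda)|^2 .
\]
By Lemma~\ref{lem:ratio}(a), $[\phi_k(\lambda)]\ge0$ for large $k$. Also $[\phi_{k_1}(\lambda)]\to\varpi$ as $y\to0$. Summing over $k$, we get
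\[
 \limsup_{y\to0}y\sum_{k\ge k_1}\tau_k|\phi_k(\lambda)|^2\le\frac{\varpi}{2(\kappa'(x)-\varepsilon)} .
\]
The terms with $k<k_1$ contribute $O(y)$ to \eqref{eq:small}. Subtracting the two bounds and letting $\varepsilon\to0$ proves \eqref{eq:small}.

\emph{Step 3: passage to the real axis.} We choose the scale as Jitomirskaya and Last do in \cite{JL}. Let $\|\phi\|_m^2=\sum_{k_*\le k<m}\tau_k|\phi_k|^2$, so that
\begin{equation}\label{eq:norm}
 \|\phi(x)\|_m^2=\varpi(t_m-t_{k_*})+2\|\phi^2(x)\|_m^2\longrightarrow\infty .
\end{equation}
The coordinates of $\overline{\psi(x)}$ are $(\overline{\phi_k^2(x)},\overline{\phi_k^1(x)})^t$. Together with $\phi_k(x)$ they form a fundamental matrix of determinant $\varpi$. Hence $\|T_{j,k}(x)\|\le C|\phi_j(x)||\phi_k(x)|$. By variation of constants,
\[
 \phi_k(\lambda)-\phi_k(x)=T_{k_*,k}(x)\big(\phi_{k_*}(\lambda)-\phi_{k_*}(x)\big)
 +\sum_{j=k_*}^{k-1}T_{j+1,k}(x)\big(Z_j(\lambda)-Z_j(x)\big)\phi_j(\lambda).
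\]
We have $\|Z_j(\lambda)-Z_j(x)\|\le Cy\tau_j$ and $|\phi_{j+1}(x)|\le C|\phi_j(x)|$. Therefore
\[
 \|\phi(\lambda)-\phi(x)\|_m\le C\|\phi(x)\|_m\Big(|\phi_{k_*}(\lambda)-\phi_{k_*}(x)|+y\|\phi(x)\|_m\|\phi(\lambda)\|_m\Big).
\]
Take $y=\varepsilon\|\phi(x)\|_m^{-2}$ with a small fixed $\varepsilon>0$. For large $m$ we obtain $\|\phi(\lambda)-\phi(x)\|_m\le C\varepsilon\|\phi(x)\|_m$, with $C$ independent of $\varepsilon$. By \eqref{eq:small}, $\|\phi^2(\lambda)\|_m=o(\|\phi(x)\|_m)$. Since $\varepsilon$ is arbitrary, $\|\phi^2(x)\|_m=o(\|\phi(x)\|_m)$, and \eqref{eq:norm} gives $\|\phi^2(x)\|_m^2=o(t_m)$.

\emph{Step 4: conclusion.} Every real generalised eigenvector associated with $x$ has the form $u=\Re(\theta\psi(x))$ with $\theta\in\CC\setminus\{0\}$. Since $|\phi_k^1(x)|^2=\varpi+|\phi_k^2(x)|^2$,
\[
 4|\phi_k^2(u)|^2=\big|\theta\phi_k^2(x)+\overline{\theta\phi_k^1(x)}\big|^2
 =|\theta|^2\varpi+O\big(|\phi_k^2(x)|+|\phi_k^2(x)|^2\big).
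\]
Now Step 3, the Cauchy--Schwarz inequality and \eqref{eq:S} give \eqref{eq:cesaro} with $S=\frac12|\theta|^2\varpi\sqrt{h_i(x)}$. For $u=p(x)$ we have $\theta=-\ui/\varpi$, which gives the stated value.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sharpness of the exponents}
The first construction below is of Wigner--von Neumann type. The second adapts Pearson's sparse potentials \cite{P}; see also \cite{KLS}.

Let $(a,b)$ be as in Theorem~\ref{thm:D}. Fix $i$, and choose $j$ with $\Gamma_j\ne0$. By a \emph{bump of height $\omega$ on $[k,m)$} we mean subtracting $\omega$ from $b_{n_{k'}+j}$ for $k\le k'<m$. Consider a perturbation made of disjoint bumps with heights $\omega_l\to0$. It preserves \eqref{H}, $H(\lambda)$ and $\Lambda$, and every frame remains a frame. Its $q$-variation is at most $2^q\sum_l|\omega_l|^q$.

Take a $1$-summable frame for $(a,b)$. By Proposition~\ref{prop:normal}, a bump of height $|\omega|\le1$ adds $\tau_{k'}\omega(\Upsilon+o(1))$ to $Z_{k'}$, where on $J$
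\[
 \Upsilon=F^{-1}E\Gamma_jF=\begin{pmatrix}\ui\mathsf a&\overline{\mathsf b}\\ \mathsf b&-\ui\mathsf a\end{pmatrix},\qquad\mathsf a\in\RR .
\]
This matrix is singular and non-zero, so $|\mathsf b|=|\mathsf a|\ne0$.

Fix $\mathsf t>0$, and let $m_l$ be the least $k$ with $t_k\ge l\mathsf t$. Let $T_l^\omega$ be the matrix $T_{m_l,m_{l+1}}$ in the presence of a bump of height $\omega$ on $[m_l,m_{l+1})$. By \eqref{eq:Z}, as $l\to\infty$,
\begin{equation}\label{eq:bump1}
 T_l^\omega\longrightarrow T^\omega:=\exp\big(\mathsf t\diag(\ui\kappa,-\ui\kappa)+\mathsf t\omega\Upsilon\big)
\end{equation}
uniformly for $x\in J$ and $|\omega|\le1$. If also $\omega\to0$, then expanding the product to first order in $\omega$ gives a Riemann sum, whence
\begin{equation}\label{eq:bump2}
 (T_l^0)^{-1}T_l^\omega=\Id+\omega\begin{pmatrix}\ui\mathsf{at}&\overline\Theta\\ \Theta&-\ui\mathsf{at}\end{pmatrix}+o(\omega),
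 \qquad\Theta=\mathsf b\int_0^{\mathsf t}e^{2\ui\kappa t}\ud t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}(a)]
All functions are evaluated at $x_0$. Let $\mathsf t=\pi/(4|\kappa|)$, so that $\Theta\ne0$. Let $P_k$ and $\zeta_k$ refer to the perturbed matrix; note that $|\zeta_k|=1$. For all large $l$ we successively put on $[m_l,m_{l+1})$ a bump of height
\[
 \omega_l=-\frac4{|\Theta|\,l}\sgn\Re(\Theta\zeta_{m_l}).
\]
This is well defined, because $\zeta_{m_l}$ depends only on the earlier bumps. By \eqref{eq:bump2},
\[
 \log|P_{m_{l+1}}|-\log|P_{m_l}|\le\log\|T_l^0\|-\frac4l\big(|\cos\arg(\Theta\zeta_{m_l})|+o(1)\big),
\]
and $\sum_l\log\|T_l^0\|<\infty$ by \eqref{eq:D}. By \eqref{eq:bump1}, $\zeta_{m_{l+1}}=\pm\ui\zeta_{m_l}+o(1)$. So the moduli of two consecutive cosines add up to at least $1-o(1)$, and $|P_{m_l}|\le l^{-2+o(1)}$. Finally,
\[
 \sum_{n_k\le n<n_{k+1}}p_n^2\le Ca_{n_k-1}^{-1}\|G_k\|^2|P_k|^2\le C\tau_k|P_k|^2,
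\]
and $|P_k|\le C|P_{m_l}|$ for $m_l\le k<m_{l+1}$. Hence $p(x_0)\in\ell^2$. Since $\omega_l=O(1/l)$, the perturbation has finite $q$-variation for all $q>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(b)]
Let $\mathsf t=1$. The matrix $T^\omega$ does not depend on the frame, and it is defined and continuous on all of $\Lambda$. Denote its second row by $(\mathsf r,\mathsf s)$. Then $|\mathsf s|^2=1+|\mathsf r|^2$ and $|\mathsf r|=|\omega\Theta|+O(\omega^2)$. Hence, locally uniformly on $\Lambda$,
\begin{equation}\label{eq:Phi}
 \Phi(\omega,x):=\frac1{2\pi}\int_0^{2\pi}\frac{\mathrm{d}t}{|\mathsf re^{\ui t}+\mathsf s|}
 =1-\tfrac14|\mathsf r|^2+O(|\mathsf r|^4)=1-\tfrac14\omega^2|\Theta|^2+O(|\omega|^3).
\end{equation}

First consider a single bump of a fixed height $\omega$ on $[m_l,m_{l+1})$, and let $\mu_l$ be the resulting measure. Theorem~\ref{thm:C}(a) applies to it. Beyond the bump the matrices $Z_k$ are the unperturbed ones. So \eqref{eq:S}, \eqref{eq:D} and \eqref{eq:bump1} give
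\[
 \mu_l'=(1+o(1))\,\mu'\,|\mathsf r\zeta_{m_l}+\mathsf s|^{-2}\qquad(l\to\infty)
\]
uniformly on $J$, where $\zeta_k$ refers to the unperturbed matrix. Let $n\ge1$. By Cauchy's theorem, the integral of $\zeta_k^n$ over a subinterval of $J$ equals an integral over a semicircle, which tends to $0$ by Lemma~\ref{lem:ratio}(b). Hence $\zeta_k^n$ and $\zeta_k^{-n}=\overline{\zeta_k^n}$ tend to $0$ weak-$*$ in $L^\infty(J)$. Expand $|\mathsf re^{\ui t}+\mathsf s|^{-1}$ in a Fourier series, which converges uniformly in $(x,t)$. Covering a compact set $K\subset\Lambda$ by finitely many intervals $J$, we obtain
\begin{equation}\label{eq:pearson}
 \lim_{l\to\infty}\int_K\sqrt{\mu_l'}\ud x=\int_K\Phi(\omega,x)\sqrt{\mu'}\ud x .
\end{equation}

The set $\Lambda'=\{x\in\Lambda:\kappa(x)\notin\pi\ZZ\}$ is open and has a countable complement in $\Lambda$, and $\Theta\ne0$ on it. Exhaust it by compact sets $K_1\subset K_2\subset\cdots$ of positive measure. We add bumps of heights $n^{-1/2}$, $n=1,2,\dots$, one at a time. Let $\mathsf w_n$ be the density after $n$ steps, with $\mathsf w_0=\mu'$. Each intermediate matrix satisfies the hypotheses of Theorem~\ref{thm:C}(a), so \eqref{eq:pearson} applies to it.

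At the $n$th step first choose an index $j_n\ge n$ such that $g_{j_n}\le2\mathsf w_{n-1}$ on $K_n$, for the current matrix. Then place the new bump beyond the earlier ones and beyond the entry $b_{j_n+N}$, so far to the right that
\[
 \int_{K_m}\sqrt{\mathsf w_n}\ud x\le(1+2^{-n})\max_{K_m}\Phi(n^{-1/2},\cdot)\int_{K_m}\sqrt{\mathsf w_{n-1}}\ud x\qquad(m\le n).
\]
Since $\sum1/n=\infty$, \eqref{eq:Phi} shows that $\int_{K_m}\sqrt{\mathsf w_n}\ud x\to0$ for every $m$. The function $g_{j_n}$ is not affected by the $n$th or later bumps. So for the final matrix $\int_{K_m}\sqrt{g_{j_n}}\ud x\to0$. By Theorem~\ref{thm:B} its density vanishes almost everywhere on $\Lambda$, and by Theorem~\ref{thm:A} also off $\Lambda$. The $q$-variation of the perturbation is at most $2^q\sum n^{-q/2}$, which is finite for $q>2$.
\end{proof}

\subsection{Special cases}
In the explicit formulas below $N=2$, $\alpha\equiv1$ and $\beta\equiv0$. Thus $\calF_0=-\Id$, and in each case $\Lambda=\RR\setminus\{0\}$.

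\begin{example}[Additive perturbations]
Let $(a,b)$ satisfy \eqref{H} and $(\mathrm S_q)$. Let $a'$ and $b'$ tend to $0$, with $a_n+a_n'>0$ and
\[
 \sum_na_n^{-1/\nu}\big(|a_n'|^q+|b_n'|^q\big)<\infty .
\]
Then $(a+a',b+b')$ satisfies \eqref{H} and $(\mathrm S_q)$ with the same sequences $w^{(j)}$. Indeed, $v$ changes by an element of $\ell^q_\tau$, and $\tau$ is multiplied by $1$ plus such an element. For instance, let $0<\varkappa\le1$ and
\[
 a_n=(n+1)^\varkappa+O(n^{-\theta}),\qquad b_n=O(n^{-\theta}),\qquad\theta>(1-\varkappa)/2 .
\]
Then $(\mathrm S_q)$ holds for some $q<2$. Hence $\mu'>0$ almost everywhere on $\RR$, and \eqref{eq:twosided} holds for almost every $x$.
\end{example}

\begin{example}[Slow oscillations]
Let $a_n=\sqrt{n+1}$ and $b_n=(-1)^n\sin(n^\theta)/\log(n+2)$ with $0<\theta<\frac12$. Then $\calV_2^q(z)=\infty$ for every $q$. However, $w^{(j)}=\partial^j(\tau,v)$ is $O(k^{-j(1/2-\theta)})$, so $(\mathrm S_1)$ holds for large $r$. Hence $\mu$ is absolutely continuous on $\RR\setminus\{0\}$, with the continuous positive density $\lim g_n$.
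\end{example}

\begin{example}[Unbounded variation of $1/a_n$]
Let $b\equiv0$, and let $a$ be piecewise linear. For $j=1,2,\dots$ let it travel $j$ times from $j$ to $2j$ and back, and then on to $j+1$, with slopes $\pm2^{-j}$. Then $\calV^1_2(s)<\infty$ but $\calV_2^1(1/a)=\infty$. So Theorem~\ref{thm:C}(a) applies, whereas \cite[Theorem C]{S} does not.
\end{example}

\begin{thebibliography}{99}
\bibitem{BN} R. Bessonov, A. Nicolau, \emph{From local to global asymptotic behaviour of orthogonal polynomials}, arXiv:2606.04640.
\bibitem{C} R. Carmona, \emph{One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types}, J. Funct. Anal. 51 (1983).
\bibitem{CK} M. Christ, A. Kiselev, \emph{WKB asymptotic behavior of almost all generalized eigenfunctions for one-dimensional Schr\"odinger operators with slowly decaying potentials}, J. Funct. Anal. 179 (2001).
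\bibitem{DK} P. Deift, R. Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. 203 (1999).
\bibitem{D1} S. A. Denisov, \emph{On a conjecture by Y. Last}, J. Approx. Theory 158 (2009); arXiv:0908.3681.
\bibitem{D2} S. A. Denisov, \emph{The strong version of nonlinear Carleson conjecture fails}, arXiv:2605.01658.
\bibitem{JN} J. Janas, S. Naboko, \emph{Spectral analysis of selfadjoint Jacobi matrices with periodically modulated entries}, J. Funct. Anal. 191 (2002).
\bibitem{JL} S. Jitomirskaya, Y. Last, \emph{Power-law subordinacy and singular spectra I. Half-line operators}, Acta Math. 183 (1999).
\bibitem{KS} U. Kaluzhny, M. Shamis, \emph{Preservation of absolutely continuous spectrum of periodic Jacobi operators under perturbations of square-summable variation}, Constr. Approx. 35 (2012); arXiv:0912.1142.
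\bibitem{Kh} S. Khrushchev, \emph{Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$}, J. Approx. Theory 108 (2001).
\bibitem{KLS} A. Kiselev, Y. Last, B. Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. 194 (1998).
\bibitem{L} M. Luki\'c, \emph{Square-summable variation and absolutely continuous spectrum}, J. Spectr. Theory 4 (2014); arXiv:1303.4161.
\bibitem{MNT1} A. M\'at\'e, P. Nevai, V. Totik, \emph{Strong and weak convergence of orthogonal polynomials}, Amer. J. Math. 109 (1987).
\bibitem{MNT2} A. M\'at\'e, P. Nevai, V. Totik, \emph{Szeg\H{o}'s extremum problem on the unit circle}, Ann. of Math. 134 (1991).
\bibitem{Mor} F. M\'oricz, \emph{Moment inequalities and the strong laws of large numbers}, Z. Wahrsch. Verw. Gebiete 35 (1976).
\bibitem{Mo} M. Moszy\'nski, \emph{Slowly oscillating perturbations of periodic Jacobi operators in $l^2(\mathbb N)$}, Studia Math. 192 (2009).
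\bibitem{P} D. B. Pearson, \emph{Singular continuous measures in scattering theory}, Comm. Math. Phys. 60 (1978).
\bibitem{St} G. Stolz, \emph{Spectral theory for slowly oscillating potentials I. Jacobi matrices}, Manuscripta Math. 84 (1994).
\bibitem{S} G. \'Swiderski, \emph{Periodic perturbations of unbounded Jacobi matrices III: The soft edge regime}, J. Approx. Theory 233 (2018); arXiv:1707.06486.
\bibitem{ST1} G. \'Swiderski, B. Trojan, \emph{Asymptotic behaviour of Christoffel--Darboux kernel via three-term recurrence relation II}, arXiv:2004.07826.
\bibitem{ST2} G. \'Swiderski, B. Trojan, \emph{About essential spectra of unbounded Jacobi matrices}, arXiv:2006.07959.
\bibitem{ST3} G. \'Swiderski, B. Trojan, \emph{Orthogonal polynomials with periodically modulated recurrence coefficients in the Jordan block case}, arXiv:2008.07296.
\bibitem{ST4} G. \'Swiderski, B. Trojan, \emph{Orthogonal polynomials with periodically modulated recurrence coefficients in the Jordan block case II}, arXiv:2107.11154.
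\bibitem{ST5} G. \'Swiderski, B. Trojan, \emph{Asymptotic zeros' distribution of orthogonal polynomials with unbounded recurrence coefficients}, arXiv:2311.04853.
\bibitem{T} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000.
\end{thebibliography}

\end{document}
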